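\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}
\newenvironment{quoteresult}[2]
  {\par\medskip\noindent\textbf{#1~\ref{#2}.}\ \itshape}{\par\medskip}

\newcommand{\bN}{\mathbf N}
\newcommand{\bF}{\mathbf F}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fB}{\mathfrak B}
\newcommand{\cU}{\mathcal U}
\newcommand{\cT}{\mathcal T}
\newcommand{\bone}{\mathbf 1}
\newcommand{\rest}{{\restriction}}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{Automatic continuity and the size of the continuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

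\begin{abstract}
  We construct a compact topometric group which has automatic continuity if and only if the continuum hypothesis fails, and has the small density property if and only if the continuum is a limit cardinal.
  Thus these two properties are independent of ZFC, and need not be equivalent.
  We deduce that there is a Borel subgroup of $S_\infty$ which admits a non Borel morphism into a Polish group exactly when the continuum hypothesis holds.
  We also obtain a local form of this result for compact metrisable groups.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

This paper grew out of an attempt to compare two properties studied by Ben Yaacov, Berenstein and Melleray \cite{BBM} and by Ben Yaacov and Melleray \cite{BM}.

Recall that a \emph{Polish topometric group} $(G,\tau,\partial)$ consists of a Polish group $(G,\tau)$ and a bi-invariant, $\tau$-lower semi-continuous metric $\partial$ which refines $\tau$.
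Let us say that it has \emph{automatic continuity} if every $\partial$-continuous morphism from $G$ to a separable topological group is $\tau$-continuous.
When $\partial$ is discrete this is the usual automatic continuity property, surveyed in \cite{RoSu}.

A \emph{semi-norm} (or grey subgroup) on $G$ is a symmetric, sub-additive function $H \geq 0$ with $H(1) = 0$.
Its \emph{index} is the density character of the pseudo-metric $H(g^{-1}h)$.
The group has the \emph{small density property} if every $\partial$-Baire-measurable semi-norm of index less than $\fc = 2^{\aleph_0}$ is $\tau$-continuous.

Extending work of Kechris and Rosendal \cite{KR}, it is shown in \cite{BBM} and \cite{BM} that ample generics imply both properties.
The small density property always implies automatic continuity, and the introduction of \cite{BM} states, without proof, that the two are equivalent in the absence of a metric.
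One would like to know how the two compare in general and, more fundamentally, whether automatic continuity is determined by the group at all, or may depend on the ambient universe of sets.
For Banach algebras it does depend on it: this is the solution of Kaplansky's problem by Dales, Esterle, Solovay and Woodin (see \cite{DW}).
We know of no earlier result of this kind for the properties above.
Our main theorem provides one, in which the answer depends on the value of $\fc$ alone.
Here is a special case.

\begin{quoteresult}{Corollary}{cor:Independence}
  There is a metric $\partial$ making $\Alt(5)^\bN$, with its product topology, a Polish topometric group which
  \begin{enumerate}
  \item has automatic continuity if and only if $\fc > \aleph_1$;
  \item has the small density property if and only if $\fc$ is a limit cardinal.
  \end{enumerate}
  There is also a Polish group for which the same holds with respect to its canonical uniform metric $\partial_u$.
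\end{quoteresult}

So one and the same group has neither property if $\fc = \aleph_1$, only the first if $\fc = \aleph_2$, and both if $\fc = \aleph_{\omega_1}$.
By the work of Cohen and Solovay, each of the three cases is consistent with ZFC.

The group $\Alt(5)^\bN$ is a standard example of failure of automatic continuity, since one may take limits along an ultrafilter (see Thomas \cite{Th} for small index in products of finite simple groups).
Our metric measures supports using a sub-measure which encodes the characterisation of the alephs due to Sierpi\'nski \cite{Si} and Kuratowski \cite{Ku}.
When $\fc$ is large, this characterisation allows us to cut any element into pieces which are all small.
When $\fc$ is small, it allows us to construct a substitute for an ultrafilter, with values in the Lebesgue measure algebra.

We then turn to statements about arbitrary morphisms, with no continuity hypothesis.
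For this we place our example inside groups whose algebraic structure forces sets of small sub-measure to be negligible.

\begin{quoteresult}{Theorem}{thm:Borel}
  There is a Borel subgroup $G$ of $S_\infty$, and a separable Hausdorff group topology $\sigma$ on $G$, such that the following are equivalent:
  \begin{enumerate}
  \item The continuum hypothesis fails.
  \item Every morphism from $(G,\sigma)$ to a separable topological group is continuous.
  \item Every morphism from $G$ to a Polish group is Borel.
  \end{enumerate}
\end{quoteresult}

\begin{quoteresult}{Theorem}{thm:Compact}
  There is a compact metrisable group $G$, with a closed normal subgroup $C$, such that the continuum hypothesis fails if and only if every morphism from $G$ to a separable topological group is continuous on $C$.
  If $\fc = \aleph_2$, then $G$ nonetheless carries a semi-norm of index $\aleph_1$ which is discontinuous on $C$.
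\end{quoteresult}

All three results are proved below with an arbitrary $\aleph_k$, $1 \leq k < \omega$, in place of $\aleph_1$.
We should be clear about what we do not prove.
The group $(G,\sigma)$ is not Polish, and the last theorem only concerns continuity on $C$.
We have no example of a Polish group for which the full automatic continuity property, with $\partial$ discrete, is independent of ZFC.
In particular we do not contradict the statement from \cite{BM} mentioned above, although we show that neither its topometric nor its local version is provable.

\section{Semi-norms and colourings}

\begin{conv}
  Throughout the paper we fix an integer $k \geq 1$.
  The letter $\kappa$ denotes an infinite cardinal, and $\kappa^{+k}$ its $k$-th successor.
\end{conv}

\subsection{Semi-norms of small index}

A semi-norm $H$ on $G$ has index at most $\kappa$ if and only if, for every $\varepsilon > 0$, one can colour $G$ with $\kappa$ colours so that $H(g^{-1}h) < \varepsilon$ whenever $g$ and $h$ have the same colour.
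This condition is preserved when $H$ is pulled back along a morphism.
A semi-norm on a topological group is continuous as soon as it is continuous at $1$.

By the Birkhoff--Kakutani construction, the topology of any topological group is generated by its continuous semi-norms, and these have countable index when the group is separable.
Thus, in order to prove that morphisms into separable groups are continuous, it is enough to deal with semi-norms of countable index.

The following is a variant of the commutator argument of Dixon, Neumann and Thomas \cite{DNT} and of Rosendal and Solecki \cite{RoSo}.

\begin{lem}
  \label{lem:Exhaustive}
  Let $(L_m)_{m \in \bN}$ be groups, and $H$ a semi-norm of index $< \fc$ on $\prod_m L_m$.
  If each $g_m$ is a commutator in $L_m$, then $H(g_m) \to 0$.
\end{lem}
\begin{proof}
  Assume not.
  Passing to a sub-product and changing the index set, we may assume that we have $g_t = [u_t,v_t]$ for $t \in 2^{<\omega}$, with $u_t,v_t \in L_t$ and $H(g_t) > 4\varepsilon > 0$.

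  Fix $\xi \in 2^\omega$.
  Say that $n$ is \emph{$u$-good for $\xi$} if there is $a \in \prod_{m \geq n} L_{\xi\rest m}$ with $H(a) < \varepsilon$ whose coordinate at $\xi\rest n$ is $u_{\xi\rest n}$.
  We claim that the set $J$ of integers which are not $u$-good for $\xi$ is finite.
  For $A \subseteq J$, let $a_A$ have coordinate $u_{\xi\rest m}$ at $\xi\rest m$ for $m \in A$, and be trivial elsewhere.
  If $J$ is infinite, the bound on the index gives $A \neq B$ such that $H(a_A^{-1}a_B) < \varepsilon$.
  We may assume that $n = \min (A \triangle B)$ belongs to $B$.
  Then $a_A^{-1}a_B$ shows that $n \notin J$, which is absurd.

  The same holds for $v$, so there is $n(\xi)$ such that every $n \geq n(\xi)$ is both $u$-good and $v$-good for $\xi$.
  Choose $\xi \neq \eta$ such that $n(\xi) = n(\eta) = n$ and $\xi\rest n = \eta\rest n$, and let $t$ be their longest common initial segment.
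  Let $a$ witness that $|t|$ is $u$-good for $\xi$, and $b$ that it is $v$-good for $\eta$.
  The only coordinate at which both may be non trivial is $t$.
  Hence $g_t = [a,b]$ and $H(g_t) < 4\varepsilon$, a contradiction.
\end{proof}

We shall use this together with the fact that for $m \geq 5$, every element of $\Alt(m)$ is a commutator in $\Alt(m)$ (see \cite{Or}).

\subsection{Crosses}

\begin{dfn}
  A \emph{cross} over a set $X$ is a tuple $c = (p,p_0,\ldots,p_k)$ of points of $X^{k+1}$ such that each $p_i$ differs from $p$ at the coordinate $i$, and only there.
  A colouring of $X^{k+1}$ is \emph{proper} if no cross is monochromatic.
\end{dfn}

The next lemma is a form of the theorem of Sierpi\'nski and Kuratowski \cite{Si,Ku} (compare also \cite{EK}).
We include the proof for the reader's convenience.

\begin{lem}
  \label{lem:Cross}
  There exists a proper colouring $\chi\colon X^{k+1} \to \kappa$ if and only if $|X| \leq \kappa^{+k}$.
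\end{lem}
\begin{proof}
  For right to left we argue by induction on $k$, the case $k=0$ being trivial.
  We may assume that $X = \kappa^{+k}$.
  For each $\alpha \in X$ fix a proper colouring $\chi_\alpha\colon (\alpha+1)^k \to \kappa$.
  Given $p \in X^{k+1}$, let $\alpha$ be its greatest coordinate, $i$ the first place where $\alpha$ occurs, and $p'$ the result of deleting that place.
  Set $\chi(p) = \bigl( i,\chi_\alpha(p') \bigr)$.
  If a cross is monochromatic, then all its points have the same $i$, and all of them except $p_i$ have the same $\alpha$.
  Discarding $p_i$ and deleting the place $i$, we obtain a cross which is monochromatic for $\chi_\alpha$, and this is impossible.

  Now assume that $|X| > \kappa^{+k}$, and let $\chi$ be any colouring with $\kappa$ colours.
  Let $A_i$ be the set of points which are alone of their colour on their line in direction $i$.
  Each such line meets $A_i$ in at most $\kappa$ points.
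  Fix $X_i \subseteq X$ of size $\kappa^{+(i+1)}$ for $i \leq k$, and choose $x_k,\ldots,x_0$ in this order, as follows.
  Given $x_{i+1},\ldots,x_k$, the set
  \begin{gather*}
    A_i \cap \bigl( X_0 \times \cdots \times X_i \times \{(x_{i+1},\ldots,x_k)\} \bigr)
  \end{gather*}
  has size at most $\kappa^{+i}$, and we take for $x_i$ a member of $X_i$ which is not the coordinate $i$ of any of its points.
  Then $(x_0,\ldots,x_k)$ belongs to no $A_i$, so it is the centre of a monochromatic cross.
\end{proof}

\section{A sub-measure}

Fix a sequence of ordinals $(N_n)_{n \geq 1}$ with $2^n \leq N_n \leq \omega$.
The cases we need are $N_n = 2^n$ for all $n$, and $N_n = \omega$ for all $n$.
Let
\begin{gather*}
  \Omega_n = \bF_2^{\,N_n \times \{0,\ldots,k\} \times N_n^{k+1}},
\end{gather*}
and let $\Omega$ be the disjoint union of these compact spaces, which we call \emph{blocks}.
We write $\Omega_{\geq n} = \bigcup_{m \geq n} \Omega_m$, and say that a subset of $\Omega$ is \emph{bounded} if it meets finitely many blocks.
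The clopen subsets of $\Omega$ form a Boolean algebra $\fA$, which we also view as a ring, with symmetric difference as addition.

\begin{dfn}
  A \emph{word} of length $|w| = r$ over $X$ is a finite sequence $w = (c_j)_{j<r}$ of crosses over $X$.
  An array $(x_{j,i,p})$ of elements of $\bF_2$ \emph{solves} $w$ if for every $j < r$, writing $c_j = (p,p_0,\ldots,p_k)$, we have
  \begin{gather}
    \label{eq:Solve}
    \sum_{i \leq k} \bigl( x_{j,i,p} + x_{j,i,p_i} \bigr) = 0.
  \end{gather}
  Words over $N_n$ are required to have length at most $N_n$.
  For such a word $w$, we let $F_w \subseteq \Omega_n$ be the set of its solutions.
\end{dfn}

In particular, the solution set of the empty word is $\Omega_n$.
The equations \eqref{eq:Solve} are non trivial and involve disjoint sets of variables, so $F_w$ has Haar measure $2^{-|w|}$.

\begin{dfn}
  For $A \subseteq \Omega_n$, let $\varphi_n(A)$ be the infimum of $\sum_{w \in \gamma} 2^{-|w|/2}$, as $\gamma$ varies over finite sets of words over $N_n$ such that $A \subseteq \bigcup_{w \in \gamma} F_w$.
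  For $A \subseteq \Omega$, let
  \begin{gather*}
    \varphi(A) = \sup_n \varphi_n(A \cap \Omega_n).
  \end{gather*}
  We say that $A \in \fA$ is \emph{$r$-thin} if each $A \cap \Omega_n$ is either empty or contained in some $F_w$ with $|w| = r$.
\end{dfn}

Then $\varphi$ is monotone, sub-additive and bounded by $1$.
Each $\varphi_n$ dominates the Haar measure of $\Omega_n$, so $\varphi$ is positive on non empty open sets.
If $A$ is $r$-thin then $\varphi(A) \leq 2^{-r/2}$.
Definitions by weighted covers are familiar from the construction of pathological sub-measures, going back to Herer and Christensen \cite{HC}.

\subsection{When the continuum is large}

\begin{prp}
  \label{prp:Large}
  Assume that $\kappa^{+k} < \fc$.
  Let $H$ be a semi-norm of index at most $\kappa$ on $(\fA,+)$ such that
  \begin{enumerate}
  \item $\sup \{ H(A) : A \text{ is $r$-thin} \} \to 0$ as $r \to \infty$;
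  \item $H(A_m) \to 0$ whenever the sets $A_m$ are bounded and no block meets two of them.
  \end{enumerate}
  Then $\sup \{ H(A) : A \subseteq \Omega_{\geq n} \} \to 0$ as $n \to \infty$.
\end{prp}
\begin{proof}
  Fix $\varepsilon > 0$.
  By the hypotheses there are $r \geq 1$ and $n_0$ such that $H \leq \varepsilon$ both on $r$-thin sets and on bounded subsets of $\Omega_{\geq n_0}$.
  Let $A \subseteq \Omega_{\geq n_0}$ be clopen, and let us show that $H(A) \leq 3\varepsilon$.

  Identify $\{0,1\}^n$ with a subset of $N_n$.
  For $p \in (2^\omega)^{k+1}$, let $p\rest n \in N_n^{k+1}$ be obtained by truncating each coordinate, and set
  \begin{gather*}
    Z_{j,i,p} = \bigcup_{n \,:\, j < N_n} \{ x \in \Omega_n : x_{j,i,p\rest n} = 1 \} \in \fA.
  \end{gather*}
  We construct sets $A = A_0 \supseteq \cdots \supseteq A_r$ and crosses $c_0,\ldots,c_{r-1}$ over $2^\omega$.
  Colour $\fA$ with $\kappa$ colours so that $H(B+B') < \varepsilon/(r(k+1))$ whenever $B$ and $B'$ have the same colour.
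  Given $A_j$, colour each $p \in (2^\omega)^{k+1}$ with the tuple of colours of the sets $A_j \cap Z_{j,i,p}$, $i \leq k$.
  By Lemma~\ref{lem:Cross} there is a monochromatic cross $c_j = (p,p_0,\ldots,p_k)$.
  Let
  \begin{gather*}
    D_j = \sum_{i \leq k} \bigl( Z_{j,i,p} + Z_{j,i,p_i} \bigr),
    \qquad
    A_{j+1} = A_j \setminus D_j.
  \end{gather*}
  Then $H(A_j + A_{j+1}) = H(A_j \cap D_j) \leq \varepsilon/r$, and consequently $H(A + A_r) \leq \varepsilon$.

  For all large enough $n$, the truncations of $c_0,\ldots,c_{r-1}$ form a word $w$ over $N_n$, and $\Omega_n \setminus \bigcup_{j<r} D_j = F_w$.
  Thus $A_r$ is the disjoint union of a bounded subset of $\Omega_{\geq n_0}$ and an $r$-thin set.
  It follows that $H(A_r) \leq 2\varepsilon$, and we are done.
\end{proof}

\subsection{When the continuum is small}

Let $Y = \bF_2^{\,\omega \times \{0,\ldots,k\} \times \kappa}$, let $\mu$ be the product measure on $Y$, and $\fB$ the associated measure algebra.
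This is a complete Boolean algebra, in which the clopen subsets of $Y$ form a metrically dense subset of size $\kappa$.
We also fix a non principal ultrafilter $\cU$ on the set of indices of blocks.

\begin{prp}
  \label{prp:Small}
  Assume that $\fc \leq \kappa^{+k}$.
  Then there is a morphism of Boolean algebras $S\colon \fA \to \fB$ such that, for all $A \in \fA$:
  \begin{enumerate}
  \item $\mu\bigl( S(A) \bigr) \leq \varphi(A)$.
  \item If $A \cap \Omega_n = \emptyset$ for $\cU$-almost all $n$, then $S(A) = 0$.
  \item If $A$ is $r$-thin, then $S(A)$ lies below a clopen set of measure $2^{-r}$.
  \end{enumerate}
\end{prp}
\begin{proof}
  The ultraproduct $X = \prod_\cU N_n$ has size at most $\fc$, so by Lemma~\ref{lem:Cross} there is a proper colouring $\chi\colon X^{k+1} \to \kappa$.
  For a word $w$ over $X$, let $E^\chi_w$ be the set of $y \in Y$ such that the array $(y_{j,i,\chi(p)})_{j,i,p}$ solves $w$.
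  Since $\chi$ is proper, the equations \eqref{eq:Solve} remain non trivial after this substitution, and they still involve disjoint sets of variables.
  Thus $E^\chi_w$ is a clopen set of measure $2^{-|w|}$.
  The same is true for any proper colouring with values in $\kappa$, over any set.

  Call a \emph{family} any sequence $\gamma = (\gamma_n)$, where $\gamma_n$ is a finite set of words over $N_n$, such that
  \begin{gather*}
    \|\gamma\| = \sup_n \sum_{w \in \gamma_n} 2^{-|w|/2} < \infty.
  \end{gather*}
  The set $\gamma_n^r$ of words of length $r$ in $\gamma_n$ has at most $2^{r/2}\|\gamma\|$ members.
  Therefore the ultraproduct $\gamma^r = \prod_\cU \gamma_n^r$ is a finite set of words of length $r$ over $X$, of size $\lim_\cU |\gamma_n^r|$.
  Define
  \begin{gather*}
    A_\gamma = \bigcup_n \bigcup_{w \in \gamma_n} F_w \in \fA,
    \qquad
    E_\gamma = \bigcup_r \bigcup_{w \in \gamma^r} E^\chi_w \in \fB.
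  \end{gather*}
  We have $\mu(E_\gamma) \leq \sum_r 2^{-r}|\gamma^r| \leq \|\gamma\|$.
  Families are closed under finite unions, taken block by block, and both $A_\gamma$ and $E_\gamma$ commute with such unions.

  \emph{We claim that if $A_\gamma = \Omega$ then $\mu(E_\gamma) = 1$.}
  Fix $R$, let $X_0 \subseteq X$ be the finite set of coordinates of points occurring in $\bigcup_{r \leq R} \gamma^r$, and fix a representing sequence for each member of $X_0$.
  For $\cU$-almost all $n$, evaluation at $n$ is injective on $X_0$ and carries $\gamma^r$ onto $\gamma^r_n$ for all $r \leq R$.
  Fix such an $n$, and identify $X_0$ with its image in $N_n$.
  Extend the restriction of $\chi$ to $X_0^{k+1}$ to a colouring $\chi'\colon N_n^{k+1} \to \kappa$, giving every other point a new colour of its own.
  Then $\chi'$ is proper.

  The sets $F_w$, $w \in \gamma_n$, cover $\Omega_n$.
  Hence their pre-images $E^{\chi'}_w$ under the map $y \mapsto (y_{j,i,\chi'(p)})$ cover $Y$.
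  When $|w| \leq R$ we have $E^{\chi'}_w = E^\chi_w \subseteq E_\gamma$, so
  \begin{gather*}
    1 \leq \mu(E_\gamma) + \sum_{w \in \gamma_n,\ |w| > R} 2^{-|w|}
    \leq \mu(E_\gamma) + 2^{-R/2}\|\gamma\|.
  \end{gather*}
  Letting $R \to \infty$ proves the claim.

  Let now $\mathfrak J$ be the ideal of the free product $\fA \otimes \fB$ generated by all elements $A_\gamma \otimes \neg E_\gamma$, and let us check that $\fB$ embeds in $(\fA \otimes \fB)/\mathfrak J$.
  If not, there are $E \neq 0$ and finitely many families $\gamma(l)$ such that
  \begin{gather*}
    1 \otimes E \leq \bigvee_l A_{\gamma(l)} \otimes \neg E_{\gamma(l)}.
  \end{gather*}
  Shrinking $E$, we may assume that for each $l$ it is either contained in $E_{\gamma(l)}$ or disjoint from it.
  Families of the first kind may be discarded.
  The union $\gamma$ of the remaining ones satisfies $A_\gamma = \Omega$ and $E \wedge E_\gamma = 0$, contradicting the claim.

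  By Sikorski's theorem \cite{Sik}, a morphism from a Boolean sub-algebra to a complete Boolean algebra extends to the whole algebra.
  In particular, the identity of $\fB$ extends to a morphism $(\fA \otimes \fB)/\mathfrak J \to \fB$.
  The induced morphism $S\colon \fA \to \fB$ satisfies $S(A_\gamma) \leq E_\gamma$ for every family $\gamma$.

  The first item follows, since $A \subseteq A_\gamma$ for families with $\|\gamma\|$ arbitrarily close to $\varphi(A)$.
  For the second, let $\gamma_n$ consist of the empty word if $A$ meets $\Omega_n$, and be empty otherwise.
  For the third, take $\gamma_n$ to consist of at most one word, of length $r$.
\end{proof}

\section{The small density property}

Let $K = \Alt(m)$, with $m \geq 5$.
We equip the group $C(\Omega,K)$ of locally constant functions with the bi-invariant metric
\begin{gather*}
  \partial(g,h) = \varphi\bigl( \{ x : g(x) \neq h(x) \} \bigr).
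\end{gather*}
For a countable group $\Gamma$, let $L^0(\mu,\Gamma)$ be the group of measurable maps $Y \to \Gamma$, up to equality almost everywhere.
The metric $\mu(\{g \neq h\})$ on this group is complete and bi-invariant, of density at most $\kappa$.
In particular, for $\kappa = \aleph_0$ we obtain a Polish group.

\begin{lem}
  \label{lem:Dichotomy}
  \leavevmode
  \begin{enumerate}
  \item If $\kappa^{+k} < \fc$, and $H$ is a $\partial$-continuous semi-norm of index at most $\kappa$ on $C(\Omega,K)$, then $\sup \{ H(g) : \supp g \subseteq \Omega_{\geq n} \} \to 0$.
  \item If $\fc \leq \kappa^{+k}$, then there is a $1$-Lipschitz morphism $\pi\colon \bigl( C(\Omega,K),\partial \bigr) \to L^0(\mu,K)$ which is trivial on functions with bounded support and is the identity on constants.
  \end{enumerate}
\end{lem}
\begin{proof}
  For $s \in K$ and $A \in \fA$, let $s^A$ be equal to $s$ on $A$ and to $1$ elsewhere.
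  If $s$ is an involution then $A \mapsto s^A$ is a morphism, so $A \mapsto H(s^A)$ is a semi-norm of index at most $\kappa$ on $(\fA,+)$.
  It satisfies the first hypothesis of Proposition~\ref{prp:Large} by $\partial$-continuity.
  It satisfies the second by Lemma~\ref{lem:Exhaustive}, applied to the groups of functions supported on the blocks which meet $A_m$.
  Since $K$ is finite and generated by involutions, every $g$ is a product of boundedly many elements $s^A$, with $s$ an involution and $A \subseteq \supp g$.
  The first item follows.

  For the second, take $S$ as in Proposition~\ref{prp:Small}, and let $\pi(g)$ be equal to $s$ on $S(\{g = s\})$ for each $s \in K$.
  This is a morphism because $S$ is Boolean, and the other properties follow from those of $S$.
\end{proof}

We use this in two Polish topometric groups.

\begin{dfn}
  \label{dfn:Groups}
  \leavevmode
  \begin{enumerate}
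  \item When $N_n = 2^n$ the blocks are finite, and $C(\Omega,K) = K^\Omega$.
    We equip this group with the product topology $\tau$ and with $\partial$.
  \item When $N_n = \omega$ the blocks are all identical.
    Let $L$ be the completion of the countable group $C(\Omega_1,K)$ for the bi-invariant metric given by $\varphi_1$, and let $\Sigma$ be the discrete group of finitely supported permutations of the blocks.
    We set $P = L^\bN \rtimes \Sigma$, with the product topology $\tau$, and equip it with $\partial_u$.
  \end{enumerate}
\end{dfn}

On $K^\Omega$, the metric $\partial$ is a supremum of continuous pseudo-metrics, and it refines $\tau$ since points have positive sub-measure.
So $(K^\Omega,\tau,\partial)$ is a Polish topometric group.

As for $P$, recall from \cite[Section~2]{BBM} that every Polish group is a topometric group for a metric $\partial_u$ which generates the coarsest bi-invariant uniformity refining its topology.
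The sets $\bigcap_h hVh^{-1}$, for $V$ a $\tau$-neighbourhood of $1$, form a base of $\partial_u$-neighbourhoods of $1$.
In our case, this means that $L^\bN$ is $\partial_u$-open and that $\partial_u$ is equivalent on it to the supremum metric.
The latter extends $\partial$, and $C(\Omega,K)$ is dense for it in $L^\bN$.

\begin{thm}
  \label{thm:Main}
  Let $(G,\tau,\partial)$ be either of the groups of Definition~\ref{dfn:Groups}.
  Then the following are equivalent:
  \begin{enumerate}
  \item $\fc \leq \kappa^{+k}$.
  \item There is a morphism $G \to L^0(\mu,K)$ which is $\partial$-continuous but not $\tau$-continuous.
  \item There is a semi-norm of index at most $\kappa$ on $G$ which is $\partial$-continuous but not $\tau$-continuous.
  \end{enumerate}
\end{thm}
\begin{proof}
  (1) $\Rightarrow$ (2).
  Take $\pi$ from Lemma~\ref{lem:Dichotomy}.
  In the case of $P$, extend it to $L^\bN$ by uniform continuity.
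  The extension is trivial on sequences with finitely many non trivial terms, so it is $\Sigma$-invariant, and extends to a morphism on $P$ which is trivial on $\Sigma$.
  In either case, for $s \neq 1$ the elements $s^{\Omega_{\geq n}}$ tend to $1$ in $\tau$, while all of them are sent to the constant $s$.

  (2) $\Rightarrow$ (3).
  Pull back the distance to the identity.

  (3) $\Rightarrow$ (1).
  Assume that $\kappa^{+k} < \fc$, let $H$ be a $\partial$-continuous semi-norm of index at most $\kappa$, and let $\varepsilon > 0$.
  By Lemma~\ref{lem:Dichotomy} (and $\partial$-density, in the case of $P$), there is $n$ such that $H \leq \varepsilon$ on those members of $K^\Omega$, or of $L^\bN$, which are trivial on the first $n$ blocks.
  On the group of elements supported on these $n$ blocks, $\tau$ and $\partial$ define the same topology.
  Hence $H \leq 2\varepsilon$ on a $\tau$-neighbourhood of $1$, and $H$ is $\tau$-continuous.
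\end{proof}

\begin{cor}
  \label{cor:Independence}
  Each of the groups of Definition~\ref{dfn:Groups} has automatic continuity if and only if $\fc > \aleph_k$, and has the small density property if and only if $\fc$ is a limit cardinal.
\end{cor}
\begin{proof}
  The first assertion is the case $\kappa = \aleph_0$ of Theorem~\ref{thm:Main}.
  For the second, recall from \cite[Section~3]{BM} that on a Polish topometric group, every $\partial$-Baire-measurable semi-norm of index $< \fc$ is $\partial$-continuous.
  So the small density property fails if and only if $\kappa < \fc \leq \kappa^{+k}$ for some infinite $\kappa$, that is, if and only if $\fc$ is a successor cardinal.
\end{proof}

\section{Automatic continuity in a Borel group}

In \cite{BBM}, automatic continuity for the automorphism group of the Lebesgue measure is proved in two steps.
Continuity for $\partial$ is deduced from the work of Kittrell and Tsankov \cite{KT}, and is then improved to continuity for $\tau$.
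We now construct a group for which the first step can be carried out in ZFC, the second being governed by Theorem~\ref{thm:Main}.

From here on $N_n = 2^n$.
The blocks being finite, $\varphi$ is countably sub-additive.
Let $\Gamma_m = \Alt(\{0,\ldots,m-1\})$, and let $\Gamma = \bigcup_m \Gamma_m$, with the discrete topology.

\begin{dfn}
  For $g \in \Gamma^\Omega$, let $T_m(g) = \{ x : g(x) \notin \Gamma_m \}$.
  We say that $g$ is \emph{tight} if $\varphi\bigl( T_m(g) \bigr) \to 0$.
  In this section, $G$ denotes the set of tight functions.
\end{dfn}

This is an $F_{\sigma\delta}$ subgroup of $\Gamma^\Omega$, which in turn is isomorphic to a closed subgroup of $S_\infty$.
We define $\tau$ and $\partial$ on $G$ as before.
Let $\rho_m(g)$ be equal to $1$ on $T_m(g)$ and to $g$ elsewhere.
Then $\rho_m\colon G \to \Gamma_m^\Omega$ is $\tau$-continuous, and $\rho_m(g) \to g$ in $\partial$ for every $g \in G$.

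Let $\sigma$ be the supremum of all group topologies on $G$ which are coarser than the topology of $\partial$, and are coarser than $\tau$ on each $\Gamma_m^\Omega$.
It has both of these properties itself, and it refines $\tau$, so it is Hausdorff.
It is also separable, since the finitely supported functions are dense in each $\Gamma_m^\Omega$, and the union of these groups is $\partial$-dense.

\begin{prp}
  \label{prp:Uniform}
  Every semi-norm $H$ of index $< \fc$ on $G$ is $\partial$-continuous.
\end{prp}
\begin{proof}
  It is enough to show that $H(g_i) \to 0$ whenever $\varphi(\supp g_i) \leq 2^{-i}$.
  Choose an increasing sequence of even integers $m_j \geq 6$ such that $\sum_{i<j} \varphi\bigl( T_{m_j}(g_i) \bigr) \leq 2^{-j}$, and let
  \begin{gather*}
    B_j = \bigcup_{i \geq j} \supp g_i \cup \bigcup_{i<j} T_{m_j}(g_i),
    \qquad
    C_j = B_j \setminus B_{j+1}.
  \end{gather*}
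  The sets $B_j$ decrease and $\varphi(B_j) \leq 3 \cdot 2^{-j}$, so their intersection is empty.
  Any function which is supported in $B_0$ and takes finitely many values on each $C_j$ is tight.
  In particular, $G$ contains the decreasing sequence of groups
  \begin{gather*}
    L_J = \bigl\{ g : \supp g \subseteq B_J \text{ and } g(C_j) \subseteq \Gamma_{m_{j+1}} \text{ for all } j \bigr\},
  \end{gather*}
  and $g_J \in L_J$.
  Fix $\varepsilon > 0$.
  We shall find $J$ such that $H \leq 3\varepsilon$ on $L_J$.

  For each $j$, choose pairwise disjoint sets $Q_t \subseteq \bN \setminus \{0,\ldots,m_{j+1}-1\}$ of size $m_{j+1}$, indexed by $t \in \{0,1\}^j$.
  Let $s_t$ be an involution which exchanges $\{0,\ldots,m_{j+1}-1\}$ with $Q_t$ and fixes everything else.
  Since $m_{j+1}$ is even, $s_t \in \Gamma$.
  For $\xi \in 2^\omega$, let $h_\xi \in G$ be equal to $s_{\xi\rest j}$ on $C_j$, and trivial outside $B_0$.
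  Set $L_J^\xi = h_\xi L_J h_\xi^{-1}$.
  On $C_j$, the members of $L_J^\xi$ take their values in $\Alt(Q_{\xi\rest j})$, and are trivial if $j < J$.
  Consequently, $h_\eta$ centralises $L_J^\xi$ whenever $\eta\rest J \neq \xi\rest J$.

  By the bound on the index, there are distinct $\xi_0,\xi_1,\ldots$ such that $H(h_{\xi_l}^{-1} h_{\xi_{l'}}) < \varepsilon$ for all $l,l'$.
  Choose $J_0 < J_1 < \cdots$ so that $\xi_0,\ldots,\xi_{l+1}$ have distinct restrictions to $J_l$.
  On a given $C_j$, only those groups $L^{\xi_l}_{J_l}$ with $J_l \leq j$ are non trivial, and their values move disjoint sets of integers.
  The pointwise product therefore defines a morphism $\prod_l L^{\xi_l}_{J_l} \to G$.
  Every element of $L^{\xi_l}_{J_l}$ is a commutator in that group, so by Lemma~\ref{lem:Exhaustive} there is $l$ such that $H \leq \varepsilon$ on $L^{\xi_l}_{J_l}$.

  Let $J = J_l$, $\xi = \xi_l$, $\eta = \xi_{l+1}$ and $a = h_\xi^{-1}h_\eta$.
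  For $g \in L_J$, the element $g' = h_\xi g h_\xi^{-1}$ commutes with $h_\eta$, so $g = a g' a^{-1}$ and $H(g) \leq 3\varepsilon$, as desired.
\end{proof}

\begin{thm}
  \label{thm:Borel}
  The following are equivalent for the group $G$ of tight functions:
  \begin{enumerate}
  \item $\fc > \aleph_k$.
  \item Every morphism from $(G,\sigma)$ to a separable topological group is continuous.
  \item Every morphism from $(G,\tau)$ to a Polish group is Borel.
  \end{enumerate}
\end{thm}
\begin{proof}
  Assume that $\fc > \aleph_k$, and let $\pi$ be a morphism from $G$ to a separable group.
  It is $\partial$-continuous by Proposition~\ref{prp:Uniform}, hence $\tau$-continuous on each $\Gamma_m^\Omega$ by Corollary~\ref{cor:Independence}.
  The topology pulled back along $\pi$ is thus one of those in the definition of $\sigma$, so $\pi$ is $\sigma$-continuous.
  Moreover, $\pi$ is the pointwise limit of the $\tau$-continuous maps $\pi \circ \rho_m$, so it is Borel when the target is Polish.

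  Assume now that $\fc \leq \aleph_k$, and take $S$ as in Proposition~\ref{prp:Small}, with $\kappa = \aleph_0$.
  If $g$ is tight then $\mu\bigl( S(T_m(g)) \bigr) \to 0$, so the sets $S(\{g = s\})$, $s \in \Gamma$, form a partition of $Y$ up to a null set.
  The formula used in Lemma~\ref{lem:Dichotomy} therefore defines a morphism $\pi\colon G \to L^0(\mu,\Gamma)$, which is discontinuous on the compact group $\Gamma_5^\Omega$.
  On this group $\sigma$ agrees with $\tau$, so (2) fails.
  Since Borel morphisms between Polish groups are continuous \cite[Theorem~9.10]{Ke}, (3) fails as well.
\end{proof}

\section{A local version for compact groups}

Inside a Polish group we need another way to make thin sets negligible.
We shall write the indicator function of each $r$-thin set as the commutator of two elements which, by Lemma~\ref{lem:Exhaustive}, must be small when $r$ is large.

We work over the field $\bF_4$.
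For $1 \leq r \leq N_n$, let $\cT_{n,r}$ be the collection of subsets of $\Omega_n$ which are contained in some $F_w$ with $|w| = r$.
Let $V_{n,r}$ be the vector space with basis $(\delta_{r,A})_{A \in \cT_{n,r}}$, and $V_n = \bigoplus_r V_{n,r}$.
Let $Z_n$ be the direct sum of $\bF_4^{\Omega_n}$ and of a space with basis $(\epsilon_{r,A,B})$, where $A \neq B$ range over $\cT_{n,r}$.
We define a bilinear map $V_n \times V_n \to Z_n$ by
\begin{gather*}
  \delta_{r,A} \cdot \delta_{r',B} =
  \begin{cases}
    \bone_A & r = r',\ A = B, \\
    \epsilon_{r,A,B} & r = r',\ A \neq B, \\
    0 & r \neq r'.
  \end{cases}
\end{gather*}
A tuple $t = (t_r)_{1 \leq r \leq N_n}$ of non zero scalars acts on $V_n$ by multiplying $V_{n,r}$ by $t_r$, and $(ta) \cdot b = a \cdot (tb)$.
The formal matrices
\begin{gather*}
  \begin{pmatrix}
    \lambda & a & z \\
    0 & t & b \\
    0 & 0 & 1
  \end{pmatrix},
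  \qquad
  \lambda \in \bF_4^\times, \quad t \in (\bF_4^\times)^{N_n}, \quad a,b \in V_n, \quad z \in Z_n,
\end{gather*}
therefore form a finite solvable group $G_n$ under matrix multiplication.

In this section $G = \prod_n G_n$.
We write $e_{12}(a)$, $e_{23}(b)$ and $e_{13}(z)$ for the elements of $G$ which differ from the identity only in the entry indicated, so that $[e_{12}(a),e_{23}(b)] = e_{13}(a \cdot b)$.
Finally, let $C = e_{13}(\bF_4^\Omega)$, a closed normal subgroup of $G$.

\begin{thm}
  \label{thm:Compact}
  The compact group $G$ carries a semi-norm of index at most $\kappa$ which is discontinuous on $C$ if and only if $\fc \leq \kappa^{+k}$.
  Moreover, $\fc > \aleph_k$ if and only if every morphism from $G$ to a separable topological group is continuous on $C$.
\end{thm}
\begin{proof}
  Assume first that $\kappa^{+k} < \fc$, and let $H$ have index at most $\kappa$.
  Fix $\theta \in \bF_4$.
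  It will suffice to check that the semi-norm $A \mapsto H\bigl( e_{13}(\theta\bone_A) \bigr)$ satisfies the hypotheses of Proposition~\ref{prp:Large}.

  The subgroup of $G$ defined by $\lambda = 1$, $b = 0$, $z = 0$ is the full direct product of the groups $L_r$ in which $a$ and $t$ are trivial outside level $r$.
  If $a \in \prod_n V_{n,r}$, then $e_{12}(a)$ is a commutator in $L_r$, since conjugation in $L_r$ can multiply $a$ by a scalar other than $1$.
  By Lemma~\ref{lem:Exhaustive}, the supremum of $H\bigl( e_{12}(a) \bigr)$ over such $a$ tends to $0$ as $r \to \infty$.
  The same holds for $e_{23}$.
  If $A$ is $r$-thin, then $\theta\bone_A = a \cdot b$ for some $a,b \in \prod_n V_{n,r}$, and the first hypothesis follows.
  Similarly, conjugating by $\lambda$, we see that $e_{13}(z)$ is a commutator of two elements supported on the same blocks as $z$.
  So Lemma~\ref{lem:Exhaustive} also gives the second hypothesis.

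  Assume now that $\fc \leq \kappa^{+k}$, and take $S$ as in Proposition~\ref{prp:Small}.
  We shall represent $G$ by matrices over a continuous ring in the sense of von Neumann \cite{vN}.
  Let $R_0$ be the algebraic tensor product of copies of $M_2(\bF_4)$, one for each coordinate of $Y$.
  Let $R$ be its completion for the metric $\rk(x-y)$, where $\rk$ is the normalised rank.
  This is an $\bF_4$-algebra of density at most $\kappa$.
  Clopen subsets of $Y$ can be viewed as diagonal idempotents of $R_0$, whose rank is their measure, and two of the same measure are conjugate by a permutation matrix.
  By continuity, $\fB \subseteq R$.
  Thus $S$ extends to a linear map $S\colon \bF_4^\Omega \to R$, with $\rk S(f) \leq \varphi(\supp f)$.
  Fix disjoint clopen sets $q_r \subseteq Y$ of measure $2^{-r}$, for $r \geq 1$, so that $\sum_r q_r = 1$ in $R$.

  Let $V^r = \prod_\cU V_{n,r}$.
  Each $A \in \prod_\cU \cT_{n,r}$ determines a vector $\delta_{r,A} \in V^r$, and these vectors are linearly independent.
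  Such an $A$ is represented by an $r$-thin set.
  By Proposition~\ref{prp:Small}, $S(A)$ does not depend on the representative, and there is a permutation matrix $u_A$ such that $S(A) \leq u_A^{-1} q_r u_A$.
  Choose linear maps $\alpha_r\colon V^r \to Rq_r$ and $\beta_r\colon V^r \to q_rR$ satisfying
  \begin{gather*}
    \alpha_r(\delta_{r,A}) = S(A) u_A^{-1} q_r,
    \qquad
    \beta_r(\delta_{r,A}) = q_r u_A,
  \end{gather*}
  so that $\alpha_r(\delta_{r,A}) \beta_r(\delta_{r,A}) = S(A)$.
  For $a \in \prod_\cU V_n$, with components $a_r \in V^r$, the series $\alpha(a) = \sum_r \alpha_r(a_r)$ and $\beta(a) = \sum_r \beta_r(a_r)$ converge in $R$, and
  \begin{gather*}
    \alpha(a)\beta(b) = \sum_r \alpha_r(a_r)\beta_r(b_r).
  \end{gather*}

  \emph{We claim that there is a linear map $\zeta\colon \prod_\cU Z_n \to R$ such that $\zeta(f) = S(f)$ for $f \in \bF_4^\Omega$, and $\zeta(a \cdot b) = \alpha(a)\beta(b)$ for all $a,b$.}
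  We need to check that if $\sum_{l<m} a^l \cdot b^l = f$ in $\cU$-almost all blocks, then $\sum_{l<m} \alpha(a^l)\beta(b^l) = S(f)$.
  Replacing everything with zero in the other blocks, we may assume that equality holds in all of them.

  Since the coefficients of the vectors $\epsilon_{r,A,B}$ vanish, for each $n$ and $r$ the tensor $\sum_l a^l_{n,r} \otimes b^l_{n,r}$ is a diagonal matrix.
  Its rank is at most $m$, so it is a linear combination of at most $m$ tensors $\delta_{r,A} \otimes \delta_{r,A}$.
  Let $f_r \in \bF_4^\Omega$ be given, in each block, by the corresponding combination of the functions $\bone_A$.
  Then $f = \sum_r f_r$, the sum being finite in each block.

  Whether a sum of $2m$ elementary tensors vanishes depends only on the linear relations among their left factors and among their right factors.
  The field being finite, these relations are the same in $V^r$ as in $\cU$-almost every $V_{n,r}$.
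  The identity between tensors therefore passes to $V^r \otimes V^r$, and yields $\sum_l \alpha_r(a^l_r)\beta_r(b^l_r) = S(f_r)$.
  On the other hand,
  \begin{gather*}
    \rk\Bigl( S(f) - \sum_{r \leq r_0} S(f_r) \Bigr)
    \leq \varphi\Bigl( \supp \sum_{r > r_0} f_r \Bigr)
    \leq m \sum_{r > r_0} 2^{-r/2} \longrightarrow 0,
  \end{gather*}
  which proves the claim.

  Writing $\bar\lambda$ and $\bar t_r$ for limits along $\cU$, it follows that
  \begin{gather*}
    \pi
    \begin{pmatrix}
      \lambda & a & z \\
      0 & t & b \\
      0 & 0 & 1
    \end{pmatrix}
    =
    \begin{pmatrix}
      \bar\lambda & \alpha(a) & \zeta(z) \\
      0 & \sum_r \bar t_r q_r & \beta(b) \\
      0 & 0 & 1
    \end{pmatrix}
  \end{gather*}
  defines a morphism $\pi\colon G \to GL_3(R)$.
  The rank metric on $GL_3(R)$ is bi-invariant and has density at most $\kappa$.
  The elements $e_{13}(\bone_{\Omega_{\geq n}})$ of $C$ tend to the identity, but all have the same non trivial image, since $S(\Omega_{\geq n}) = 1$.
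  Thus both $\pi$ and the semi-norm $g \mapsto \rk\bigl( \pi(g) - 1 \bigr)$ are discontinuous on $C$.
  This proves the first assertion, and the case $\kappa = \aleph_0$ of the two arguments gives the second.
\end{proof}

The group $G$ has discontinuous morphisms in any model of ZFC, for instance $g \mapsto \bar\lambda$.
It would be very interesting to know whether one can dispose of all such morphisms while keeping $\pi$, and so obtain a Polish group whose automatic continuity property, in the classical sense, is equivalent to the failure of the continuum hypothesis.

\begin{thebibliography}{BBM13}

\bibitem[BBM13]{BBM}
I.~Ben Yaacov, A.~Berenstein and J.~Melleray, \emph{Polish topometric groups}, Trans. Amer. Math. Soc. \textbf{365} (2013), 3877--3897.

\bibitem[BM15]{BM}
I.~Ben Yaacov and J.~Melleray, \emph{Grey subsets of Polish spaces}, J. Symb. Log. \textbf{80} (2015), 1379--1397; arXiv:1103.2762.

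\bibitem[DW87]{DW}
H.~G. Dales and W.~H. Woodin, \emph{An introduction to independence for analysts}, London Math. Soc. Lecture Note Ser. 115, Cambridge University Press, 1987.

\bibitem[DNT86]{DNT}
J.~D. Dixon, P.~M. Neumann and S.~Thomas, \emph{Subgroups of small index in infinite symmetric groups}, Bull. London Math. Soc. \textbf{18} (1986), 580--586.

\bibitem[EK90]{EK}
P.~Erd\H{o}s and P.~Komj\'ath, \emph{Countable decompositions of $\mathbf R^2$ and $\mathbf R^3$}, Discrete Comput. Geom. \textbf{5} (1990), 325--331.

\bibitem[HC75]{HC}
W.~Herer and J.~P.~R. Christensen, \emph{On the existence of pathological submeasures and the construction of exotic topological groups}, Math. Ann. \textbf{213} (1975), 203--210.

\bibitem[Kec95]{Ke}
A.~S. Kechris, \emph{Classical descriptive set theory}, Graduate Texts in Mathematics 156, Springer, 1995.

\bibitem[KR07]{KR}
A.~S. Kechris and C.~Rosendal, \emph{Turbulence, amalgamation, and generic automorphisms of homogeneous structures}, Proc. London Math. Soc. \textbf{94} (2007), 302--350.

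\bibitem[KT10]{KT}
J.~Kittrell and T.~Tsankov, \emph{Topological properties of full groups}, Ergodic Theory Dynam. Systems \textbf{30} (2010), 525--545.

\bibitem[Kur51]{Ku}
C.~Kuratowski, \emph{Sur une caract\'erisation des alephs}, Fund. Math. \textbf{38} (1951), 14--17.

\bibitem[vN36]{vN}
J.~von Neumann, \emph{Examples of continuous geometries}, Proc. Nat. Acad. Sci. U.S.A. \textbf{22} (1936), 101--108.

\bibitem[Ore51]{Or}
O.~Ore, \emph{Some remarks on commutators}, Proc. Amer. Math. Soc. \textbf{2} (1951), 307--314.

\bibitem[RS07]{RoSo}
C.~Rosendal and S.~Solecki, \emph{Automatic continuity of homomorphisms and fixed points on metric compacta}, Israel J. Math. \textbf{162} (2007), 349--371.

\bibitem[RS24]{RoSu}
C.~Rosendal and L.~C. Suarez, \emph{Aspects of automatic continuity}, arXiv:2406.12143.

\bibitem[Sie51]{Si}
W.~Sierpi\'nski, \emph{Sur quelques propositions concernant la puissance du continu}, Fund. Math. \textbf{38} (1951), 1--13.

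\bibitem[Sik48]{Sik}
R.~Sikorski, \emph{A theorem on extension of homomorphisms}, Ann. of Math. \textbf{49} (1948), 332--335.

\bibitem[Tho99]{Th}
S.~Thomas, \emph{Infinite products of finite simple groups II}, J. Group Theory \textbf{2} (1999), 401--434.

\end{thebibliography}

\end{document}
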